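\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}{{\normalfont\textsc{Alg}}}
\newcommand{\opt}{{\normalfont\textsc{Opt}}}
\newcommand{\flow}{{\normalfont\textsc{Flow}}}
\newcommand{\pri}{{\normalfont\textsc{Pri}}}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\pred}{\hat\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\abc}[3]{$\textup{#1}|#2|#3$}

\title{Time Sharing on Demand for Non-Clairvoyant Scheduling\\ with Permutation Predictions}
\author{Claude}
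\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-clairvoyant scheduler must minimize the total weighted completion time without knowing how long the jobs are. Lindermayr and Megow (SPAA'22) exploit a predicted job order by sharing the machines, in fixed proportions, between the prediction and a robust algorithm. Losing only $\eps$ in consistency then requires robustness $\Theta(1/\eps)$. We choose the proportions adaptively and reduce this to $\eps^{-1/2}+O(1)$ in all three of their settings, with a bound that is linear in the prediction error. Such a trade-off was known only for unit weights on one machine. Without release dates, we obtain consistency $1+\eps$ and robustness $\frac12+\sqrt{9/4+1/\eps}$ for weighted jobs on unrelated machines, which is within an additive $\frac13+o(1)$ of the best deterministic robustness. With release dates, we obtain consistency $2+\eps$ with robustness larger by one, and we prove that consistency $1+\eps$ forces robustness $\Omega(1/\eps)$. Finally, on a single machine, we beat the optimal deterministic trade-off with a randomized algorithm that sees only the predicted order. This answers a question of Benomar and Perchet.
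\end{abstract}

\section{Introduction}

In non-clairvoyant scheduling, a job reveals its processing requirement only by completing. We study this model for preemptive jobs and the total weighted completion time, on a single machine, on identical machines and on unrelated machines. An online algorithm is \emph{$c$-competitive} if its cost $\alg$ never exceeds $c$ times the optimal cost $\opt$.

On a single machine, Round-Robin and its weighted version are $2$-competitive, and no algorithm does better~\cite{MPT94,KC03}. Their generalization to heterogeneous machines is Proportional Fairness (PF)~\cite{IKM18}. J\"ager, Lindermayr and Zondervan~\cite{JLZ26} recently proved that PF is $2$-competitive on unrelated machines, and $3$-competitive if jobs have release dates.

A learning-augmented algorithm also receives an untrusted prediction. Its competitive ratio under perfect predictions is its \emph{consistency}, and its ratio under arbitrary predictions is its \emph{robustness}. Lindermayr and Megow~\cite{LM22} proposed to predict an order of the jobs. Extending an idea of Kumar, Purohit and Svitkina~\cite{KPS18}, they give a fixed share $\lambda\in(0,1)$ of the time to a non-clairvoyant algorithm and the rest to the prediction. Their main result is that this achieves the ratios
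\begin{equation}\label{eq:LM}
\min\Big\{\tfrac{1+\eta^S/\opt}{1-\lambda},\tfrac2\lambda\Big\},\qquad
\min\Big\{\tfrac{2+\eta^S/(m\opt)}{1-\lambda},\tfrac3\lambda\Big\},\qquad
\min\Big\{\tfrac{5.8284+\eta^R/\opt}{1-\lambda},\tfrac{128}\lambda\Big\}
\end{equation}
for \abc{1}{pmtn}{\sum w_jC_j}, \abc{P}{r_j,pmtn}{\sum w_jC_j} and \abc{R}{r_j,pmtn}{\sum w_jC_j}, respectively. Here $\eta^S$ and $\eta^R$ are prediction errors. The constants in the third bound improve with~\cite{JLZ26}, but a fixed share always loses $\Theta(1/\rho)$ in consistency at robustness $\rho$.

For unit weights on one machine without release dates, this loss can be avoided. Li, Christianson and Li~\cite{LCL26} reach consistency $1+\eps$ with robustness $\eps^{-1/2}+O(1)$ using predicted lengths. Benomar and Perchet~\cite{BP26} determine the exact deterministic trade-off, for predicted orders and for predicted lengths: the best robustness at consistency $1+\eps$ is
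\begin{equation}\label{eq:BP}
\eps^{-1/2}+\tfrac16+O(\sqrt\eps).
\end{equation}
Both works use the explicit form of the single-machine optimum. To our knowledge, nothing better than order $1/\eps$ is known for weights, several machines or release dates.

\paragraph{Our contribution}
We improve all three bounds in~\eqref{eq:LM}, quadratically in the loss of consistency. For $\rho>2$ let
\[
\eps_\rho=\frac1{(\rho+1)(\rho-2)}\qquad\text{and}\qquad\kappa_\rho=\frac{\rho-1}{\rho-2}.
\]
We give deterministic non-clairvoyant algorithms with the following competitive ratios.
\begin{enumerate}[(i)]
\item On a single machine, \abc{1}{pmtn}{\sum w_jC_j} (Theorem~\ref{thm:single}):
\[
\min\Big\{1+\eps_\rho+\kappa_\rho\frac{\eta^S}{\opt},\ \rho\Big\}.
\]
The same ratio holds on unrelated machines, \abc{R}{pmtn}{\sum w_jC_j}, for a generalization $\eta^C$ of $\eta^S$ (Theorem~\ref{thm:unrelated}). The prediction is still one permutation, and the optimum may migrate jobs.
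\item On $m$ identical machines with release dates, \abc{P}{r_j,pmtn}{\sum w_jC_j} (Theorem~\ref{thm:identical}):
\[
\min\Big\{2+\eps_\rho+\kappa_\rho\frac{\eta^S}{m\cdot\opt},\ \rho+1\Big\}.
\]
\item On unrelated machines with release dates, \abc{R}{r_j,pmtn}{\sum w_jC_j} (Theorem~\ref{thm:release}):
\[
\min\Big\{2+\eps_\rho+\kappa_\rho\frac{\eta^0}{\opt},\ \rho+1\Big\}.
\]
Here the prediction includes a machine assignment, and $\eta^0$ is the error $\eta^R$ of the instance with its release dates removed. As in the analysis of~\cite{LM22}, the benchmark is non-migratory; we also give a version for the migratory one.
\end{enumerate}
At equal robustness, (i) and (ii) have a smaller constant term and a smaller error coefficient than~\eqref{eq:LM}, for every $\rho$. At robustness $5$, for instance, the consistency drops from $5/3$ to $19/18$ in~(i), and from $5$ to $2.1$ in~(ii). Setting $\eps_\rho=\eps$ gives $\rho=\frac12+\sqrt{9/4+1/\eps}$. By~\eqref{eq:BP}, no deterministic algorithm improves the robustness in~(i) by more than an additive $\frac13+o(1)$ as $\eps\to0$.

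Two further results delimit this trade-off. First, release dates change its order of magnitude near consistency~$1$. If following the predicted order is optimal, the best ratio at robustness $\rho$ is $1+\Theta(1/\rho)$, even on one machine and with randomization (Section~\ref{sec:release}). The upper bound there also improves the third ratio in~\eqref{eq:LM} for the error $\eta^R$ itself. Second, Benomar and Perchet beat~\eqref{eq:BP} by randomization when lengths are predicted, and they ask whether this is possible with a predicted order alone. It is: on one machine, consistency $1+\eps$ is compatible with robustness $(0.85+o(1))\,\eps^{-1/2}$ for unit weights, and $(0.954+o(1))\,\eps^{-1/2}$ for arbitrary weights (Section~\ref{sec:random}).

Our deterministic algorithm leaves the prediction only when the cost incurred so far would exceed $\rho$ times a lower bound certified by the work done so far. This threat-based principle~\cite{EFKT01} also underlies the algorithm in~\cite{BP26}. We certify lower bounds by superadditivity, as developed for PF in~\cite{JLM25,JLZ26}. The main new step is Lemma~\ref{lem:merge}, which uses time sharing inside the analysis. If some work is expensive under the prediction but cheap on its own, then running it slowly in the background would improve on the prediction. A good prediction therefore has little such work. This argument needs no formula for the optimum.

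\paragraph{Further related work}
Wei and Zhang~\cite{WZ20} proved the first lower bounds on the trade-off and settled the case of two jobs. Im et al.~\cite{IKQP21} studied error measures for length predictions. Benomar et al.~\cite{BCLS25} obtained robustness $1+1/\eps$ from such predictions. Both~\cite{BP26} and~\cite{LCL26} report a concurrent anonymous manuscript with robustness $\min\{2\eps^{-1/2},2+\eps^{-1/2}\}$ for predicted orders in their setting. With release dates, a $2$-competitive non-clairvoyant algorithm is known on one machine~\cite{JSSW25}, so (ii) and (iii) are of interest for $m\ge2$.

\paragraph{Paper organization}
Section~\ref{sec:model} fixes the model and the error measures. Section~\ref{sec:framework} develops the framework and proves (i)--(iii). Sections~\ref{sec:release} and~\ref{sec:random} treat optimal predictions under release dates and randomization.

\section{Problem and prediction model}\label{sec:model}

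\subsection{Problem definition}

Each job $j\in J=[n]$ has a weight $w_j>0$, a release date $r_j\ge0$ and a processing requirement $p_j>0$. On machine $i\in[m]$ it needs time $\ell_{ij}p_j$, where $\ell_{ij}>0$; identical machines have $\ell_{ij}=1$. The algorithm learns $w_j$ and the $\ell_{ij}$ at time $r_j$, and it learns $p_j$ at the completion time $C_j$. We write $w(A)=\sum_{j\in A}w_j$.

For $A\subseteq J$, let $\cP(A)$ be the set of rate vectors $y$ with $y_j=\sum_iz_{ij}/\ell_{ij}$, where $z$ is a fractional matching between the machines and $A$. This set is convex. At time $t$, a schedule uses a vector in $\cP(A(t))$, where $A(t)$ is the set of released, unfinished jobs. Its cost is
\[
\sum_jw_jC_j=\sum_jw_jr_j+\flow,\qquad\text{where}\quad\flow=\int_0^\infty w(A(t))\,dt .
\]

For $x\in\mathbb R^n_{\ge0}$, let $\opt_0(x)$ be the optimal cost when the processing requirements are $x$ and all release dates are $0$. Let $\opt_1(x)$ be the same quantity on one unit-speed machine. The values $\opt^\nm$ and $\opt_0^\nm(x)$ refer to schedules that keep each job on one machine. The unrelated-machine analysis of~\cite{LM22} compares against $\opt^\nm$; see~\cite{JLM25}. We will use that $\sum_jw_jr_j$ and $\opt_0(p)$ are both at most $\opt$, and that $\opt_0^\nm(p)\le\opt^\nm$.

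\subsection{Permutation prediction model}

As in~\cite{LM22}, a prediction $\pred$ is either a permutation of $J$ or a \emph{plan}, that is, an assignment of jobs to machines with an order on each machine. The algorithm sees its restriction to the released jobs. The \emph{priority schedule} of a plan runs, on each machine, the first available job assigned to it.

We describe predictions by linear functions. A \emph{rule} $f$ selects a vector $f(A)\in\cP(A)$ for every $A\subseteq J$. A price vector $\alpha\ge0$ \emph{covers} $f$ if $\alpha\cdot f(A)\ge w(A)$ for all $A$. In that case, running $f$ on requirements $x$ lowers the price of the remaining work at least as fast as cost accrues. Hence $\opt_0(x)\le\alpha\cdot x$.

For a permutation $\pi$, let $S_j$ be the suffix of $\pi$ that starts with $j$, and put $s^\pi_j=w(S_j)$. For a plan $\pi$ that assigns $j$ to machine $i$, let $\gamma_j^\pi$ be $\ell_{ij}$ times the total weight of $j$ and its successors on $i$. Then $s^\pi\cdot x$ and $\gamma^\pi\cdot x$ are the costs of sequencing the jobs according to $\pi$, without release dates. Preemption does not help on one machine in this case, so
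\begin{equation}\label{eq:minlin}
\opt_1(x)=\min_\pi s^\pi\cdot x\qquad\text{and}\qquad\opt_0^\nm(x)=\min_\pi\gamma^\pi\cdot x .
\end{equation}
The first minimum is attained by the WSPT order, i.e., by non-increasing $w_j/x_j$~\cite{Smith56}. An analogous representation of $\opt_0$ is due to J\"ager, Lindermayr and Zondervan. We include a proof because we need the covering property.

\begin{lemma}[\cite{JLZ26}]\label{lem:prices}
For every permutation $\pi$ there is a unique $\alpha^\pi\ge0$ such that $H(A)=\max_{y\in\cP(A)}\alpha^\pi\cdot y$ equals $w(A)$ on every suffix $A$ of $\pi$. It satisfies $H(A)\ge w(A)$ for all $A\subseteq J$. Moreover, $\opt_0(x)=\min_\pi\alpha^\pi\cdot x$, and the minimum is attained by the completion order of any optimal schedule.
\end{lemma}

\begin{proof}
Fix the prices from the last job to the first. As a function of the price of $j$, the value $H(S_j)$ is convex, non-decreasing and unbounded, and it starts at $w(S_j)-w_j$. So it equals $w(S_j)$ exactly once.

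The value $H(A)$ is the maximum weight of a matching between $A$ and the machines with edge weights $\alpha^\pi_j/\ell_{ij}$. This is submodular in $A$~\cite{Shapley62,JLZ26}. Therefore
\[
H(A)=\sum_{j\in A}\big(H(A\cap S_j)-H((A\cap S_j)\setminus\{j\})\big)\ge\sum_{j\in A}\big(H(S_j)-H(S_j\setminus\{j\})\big)=w(A).
\]
Thus $\alpha^\pi$ covers the rule that selects a maximizer, and $\opt_0(x)\le\alpha^\pi\cdot x$. Conversely, take a schedule for $x$ with completion order $\pi$ and rates $y(t)$. Every $A(t)$ is a suffix of $\pi$, so $\alpha^\pi\cdot y(t)\le w(A(t))$. Integrating shows that its cost is at least $\alpha^\pi\cdot x$.
\end{proof}

\subsection{Prediction error}

\begin{definition}
The errors of a permutation $\pred$ are $\eta^S=s^{\pred}\cdot p-\opt_1(p)$ and $\eta^C=\alpha^{\pred}\cdot p-\opt_0(p)$. The error of a plan $\pred$ is $\eta^0=\gamma^{\pred}\cdot p-\opt_0^\nm(p)$.
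\end{definition}

All three errors are non-negative, and each vanishes for some prediction. The first is the weighted inversion error of~\cite{LM22}, and on one unit-speed machine all three coincide. The error $\eta^R$ of~\cite{LM22} is $\pri(\pred)-\pri(\sigma)$, where $\pri$ denotes the cost of the priority schedule and $\sigma$ is their perfect prediction. Without release dates it equals $\eta^0$.

\section{Time Sharing on Demand}\label{sec:framework}

The framework takes a \emph{prediction rule} $f$, a \emph{non-clairvoyant rule} $y$ and a \emph{certificate} $L\colon\mathbb R^n_{\ge0}\to\mathbb R_{\ge0}$. We require the following.
\begin{enumerate}[(C1)]
\item $L$ is the minimum of finitely many linear functions with non-negative coefficients, and $L(x)$ depends only on the jobs with $x_j>0$.
\item $L(y(A))\ge w(A)/2$ for all $A\subseteq J$.
\item Some vector $\alpha$ covers $f$ and satisfies $L(x)\le\alpha\cdot x$ for all $x\ge0$.
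\end{enumerate}
By (C1), $L$ is monotone, Lipschitz, positively homogeneous and superadditive. The vector $\alpha$ is used only in the analysis, so it may depend on unreleased jobs.

At time $t$, the algorithm uses the rates $(1-\varphi(t))f(A(t))+\varphi(t)y(A(t))$ for a share $\varphi(t)\in[0,1]$. It records the work done and the cost incurred under each rule:
\begin{align*}
a(t)&=\int_0^t(1-\varphi(s))f(A(s))\,ds,& K(t)&=\int_0^t(1-\varphi(s))\,w(A(s))\,ds,\\
e(t)&=\int_0^t\varphi(s)\,y(A(s))\,ds,& E(t)&=\int_0^t\varphi(s)\,w(A(s))\,ds.
\end{align*}
Given $\rho>2$, \emph{Time Sharing on Demand} chooses $\varphi$ so that, at all times,
\begin{equation}\label{eq:rule}
\frac{\rho-2}{2}\,E(t)=\max_{s\le t}\big(K(s)-\rho L(a(s))\big).
\end{equation}

This defines an online algorithm. Between two consecutive releases or completions, the set $A$ is fixed; if it is empty, we idle. Otherwise, let $u$ be the time given to $f$ in this interval so far. The right side of~\eqref{eq:rule} is a known, non-decreasing function of $u$ with slope at most $w(A)$. So~\eqref{eq:rule} prescribes the time $\psi(u)$ given to $y$, where $\psi$ is non-decreasing with slope at most $2/(\rho-2)$. The elapsed time $u+\psi(u)$ is a strictly increasing Lipschitz function of $u$, and inverting it yields $\varphi$. Since $f$ always keeps a share of at least $(\rho-2)/\rho$ and $f(A)\ne0$, all jobs complete.

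\begin{lemma}\label{lem:framework}
Assume (C1)--(C3) and let $\Delta=\max_{0\le x\le p}\big(\alpha\cdot x-\rho L(x)\big)$. Time Sharing on Demand satisfies
\[
\flow\le\min\Big\{\rho L(p),\ \ \alpha\cdot p+\frac{\Delta}{\rho-2},\ \ \frac{\rho}{\rho-1}\,\alpha\cdot p\Big\}.
\]
\end{lemma}

\begin{proof}
Let $a,e,K,E$ be the final values, so that $a+e=p$ and $\flow=K+E$. The vector $e$ is a finite non-negative combination of vectors $y(A)$. Superadditivity and (C2) thus give $L(e)\ge E/2$. By~\eqref{eq:rule}, we have $K\le\rho L(a)+(\rho-2)E/2$, and hence
\[
K+E\le\rho\big(L(a)+E/2\big)\le\rho\big(L(a)+L(e)\big)\le\rho L(p).
\]

By (C3), $K(s)\le\alpha\cdot a(s)$ for all $s$, and $E/2\le L(e)\le\alpha\cdot e$. So $K+E/2\le\alpha\cdot p$, that is, $\flow\le\alpha\cdot p+E/2$. It remains to bound $E/2$. Since $a(s)\le p$, the right side of~\eqref{eq:rule} is at most $\Delta$, which gives the second bound. It is also at most $K\le\alpha\cdot p-E/2$. This gives $E/2\le\alpha\cdot p/(\rho-1)$ and the third bound.
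\end{proof}

The next lemma is the source of the quadratic gain. For a perfect prediction, it shows that $\Delta$ is only a $1/(\rho+1)$ fraction of the optimum.

\begin{lemma}\label{lem:merge}
Let $L$ be $\opt_0$, $\opt_0^\nm$ or $\opt_1$, and suppose that $L(x)\le\alpha\cdot x$ for all $x\ge0$. Then, for all $0\le x\le p$,
\[
\alpha\cdot x-\rho L(x)\le\frac{L(p)}{\rho+1}+\big(\alpha\cdot p-L(p)\big).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:minlin} or Lemma~\ref{lem:prices}, there is a vector $g$ with $g\cdot x=L(x)$ and $g\cdot x'\ge L(x')$ for all $x'\ge0$. Let $p'$ be the restriction of $p$ to the jobs with $\rho g_j\le\alpha_j$, and let $p''=p-p'$. Run an optimal schedule for $p'$ at speed $1/(\rho+1)$ and, at the same time, an optimal schedule for $p''$ at speed $\rho/(\rho+1)$. The result is a feasible schedule for $p$. The two job sets are disjoint, so it is non-migratory if both parts are. Therefore $L(p)\le(\rho+1)L(p')+\frac{\rho+1}{\rho}L(p'')$, and
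\[
\frac{\rho}{\rho+1}L(p)\le\rho\,g\cdot p'+\alpha\cdot p''=\sum_jp_j\min\{\rho g_j,\alpha_j\}\le\rho\,g\cdot x+\alpha\cdot(p-x).
\]
Substituting $g\cdot x=L(x)$ and rearranging proves the claim.
\end{proof}

Our default non-clairvoyant rule is PF, for which $y(A)$ maximizes $\sum_{j\in A}w_j\log y_j$ over $\cP(A)$. It is known to satisfy (C2).

\begin{lemma}[\cite{JLM25,JLZ26}]\label{lem:pf}
PF satisfies $\opt_0^\nm(y(A))\ge\opt_0(y(A))\ge w(A)/2$.
\end{lemma}

\begin{proof}
Write $y=y(A)$. First-order optimality gives $\sum_{j\in A}w_jy'_j/y_j\le w(A)$ for all $y'\in\cP(A)$. In any schedule for the requirements $y$, the work done by time $t$ is $ty'$ for some such $y'$. So the jobs of $A$ that have completed by time $t$ weigh at most $t\,w(A)$. The cost is thus at least $\int_0^1(1-t)\,w(A)\,dt$.
\end{proof}

Inserting Lemmas~\ref{lem:merge} and~\ref{lem:pf} into Lemma~\ref{lem:framework} yields the following.

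\begin{corollary}\label{cor:framework}
Let $L$ be $\opt_0$ or $\opt_0^\nm$, let $y$ be PF, and let $f$ and $\alpha$ satisfy (C3). With $\eta=\alpha\cdot p-L(p)$, Time Sharing on Demand satisfies
\[
\flow\le\min\big\{(1+\eps_\rho)L(p)+\kappa_\rho\,\eta,\ \rho L(p)\big\}.
\]
\end{corollary}

\subsection{Single machine}

We begin with \abc{1}{pmtn}{\sum w_jC_j}, where $\alg=\flow$ and $\opt_0=\opt_1$.

\paragraph{Prediction rule.}
The rule $f$ gives the machine to the first job $j$ of $A$ in $\pred$. Since $A\subseteq S_j$, the vector $s^{\pred}$ covers $f$, and (C3) follows from~\eqref{eq:minlin}.

\paragraph{Non-clairvoyant rule and certificate.}
We take PF, which here is Weighted Round-Robin, and $L=\opt_1$. Corollary~\ref{cor:framework} applies with $\eta=\eta^S$.

\begin{theorem}\label{thm:single}
For every $\rho>2$, Time Sharing on Demand has competitive ratio at most
\[
\min\Big\{1+\eps_\rho+\kappa_\rho\frac{\eta^S}{\opt},\ \rho\Big\}
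\]
for \abc{1}{pmtn}{\sum w_jC_j} with a predicted permutation.
\end{theorem}

\subsection{Identical parallel machines}

Next we consider \abc{P}{r_j,pmtn}{\sum w_jC_j}. To keep the error $\eta^S$, we use a certificate that is built from the single-machine optimum.

\paragraph{Prediction rule.}
As in the preemptive WSPT algorithm~\cite{MS04,LM22}, the rule $f$ runs the first $\min\{m,|A|\}$ jobs of $A$ in $\pred$ at rate $1$. Put
\[
\alpha_j=w_j+\tfrac1m\,w(S_j\setminus\{j\})=\tfrac1m s_j^{\pred}+\big(1-\tfrac1m\big)w_j .
\]
Every waiting job is a successor of all $m$ running jobs, so $\alpha$ covers $f$.

\paragraph{Non-clairvoyant rule and certificate.}
We take the rule WDEQ~\cite{BBEM12}. It sets $y_j=\min\{1,\tau w_j\}$ for $j\in A$, where $\tau$ is chosen so that the rates sum to $\min\{m,|A|\}$. The certificate is
\[
L(x)=\frac1m\opt_1(x)+\frac12\Big(1-\frac1m\Big)\sum_jw_jx_j .
\]
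Eastman, Even and Isaacs~\cite{EEI64} showed that $L(p)$ is a lower bound on the non-preemptive optimum without release dates. Preemption does not lower that optimum~\cite{McN59}. Hence $\opt_1(p)/m\le L(p)\le\opt$.

\begin{lemma}\label{lem:identical}
These choices satisfy (C1)--(C3), and $\Delta\le\frac1m\big(\frac{\opt_1(p)}{\rho+1}+\eta^S\big)$.
\end{lemma}

\begin{proof}
Conditions (C1) and (C3) follow from~\eqref{eq:minlin}. For (C2), write $y=y(A)$ and sort $A$ by non-increasing $w_j/y_j$, with the jobs of rate $1$ first. Then
\[
L(y)=\sum_{j\in A}w_j\Big(\frac{y_j}2+\mu_j\Big),\qquad\text{where}\quad\mu_j=\frac1m\Big(\frac{y_j}2+\sum_{k\text{ before }j}y_k\Big).
\]
A job with $y_j=1$ contributes at least $w_j/2$. Suppose that there are $q$ such jobs and that other jobs exist. Then the rates sum to $m$. So the $\mu_j$ of the other jobs are the midpoints of intervals of lengths $y_j/m$ that partition $[q/m,1]$. Their weights are proportional to these lengths, so the weighted average of their $\mu_j$ is $(1+q/m)/2\ge1/2$. This proves (C2).

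Finally,
\[
\alpha\cdot x-\rho L(x)=\frac1m\big(s^{\pred}\cdot x-\rho\,\opt_1(x)\big)+\Big(1-\frac1m\Big)\Big(1-\frac\rho2\Big)\sum_jw_jx_j .
\]
The last term is non-positive, and Lemma~\ref{lem:merge} bounds the first.
\end{proof}

\begin{theorem}\label{thm:identical}
For every $\rho>2$, Time Sharing on Demand has competitive ratio at most
\[
\min\Big\{2+\eps_\rho+\kappa_\rho\frac{\eta^S}{m\cdot\opt},\ \rho+1\Big\}
\]
for \abc{P}{r_j,pmtn}{\sum w_jC_j} with a predicted permutation.
\end{theorem}

\begin{proof}
The first bound of Lemma~\ref{lem:framework} gives $\alg\le\sum_jw_jr_j+\rho L(p)\le(\rho+1)\opt$. We also have $\alpha\cdot p\le\sum_jw_jp_j+(\opt_1(p)+\eta^S)/m$. The second bound and Lemma~\ref{lem:identical} therefore give
\[
\alg\le\sum_jw_j(r_j+p_j)+(1+\eps_\rho)\frac{\opt_1(p)}m+\kappa_\rho\frac{\eta^S}m .
\]
Both $\sum_jw_j(r_j+p_j)$ and $\opt_1(p)/m$ are at most $\opt$.
\end{proof}

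\subsection{Unrelated machines}

On unrelated machines we use PF and distinguish two prediction rules.

\paragraph{Prediction rule without release dates.}
Given a permutation $\pred$, the algorithm computes $\alpha^{\pred}$ and lets $f(A)$ maximize $\alpha^{\pred}\cdot y$ over $\cP(A)$. By Lemma~\ref{lem:prices}, (C3) holds for $L=\opt_0$. Corollary~\ref{cor:framework} applies with $\eta=\eta^C$.

\begin{theorem}\label{thm:unrelated}
For every $\rho>2$, Time Sharing on Demand has competitive ratio at most
\[
\min\Big\{1+\eps_\rho+\kappa_\rho\frac{\eta^C}{\opt},\ \rho\Big\}
\]
for \abc{R}{pmtn}{\sum w_jC_j} with a predicted permutation. In particular, the ratio is at most $1+\eps_\rho$ if $\pred$ is the completion order of an optimal schedule.
\end{theorem}

The proof uses the machine model only through the convexity of the feasible rates and the submodularity of $H$. It therefore extends to all support-submodular polytopes in the sense of~\cite{JLZ26}, such as polymatroids.

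\paragraph{Prediction rule with release dates.}
The prices $\alpha^{\pred}$ depend on jobs that may not have arrived, so we now predict a plan, as in~\cite{LM22}. On each machine, $f(A)$ runs the first job of $A$ assigned to it. If $j$ runs on machine $i$, it contributes $\gamma_j^{\pred}/\ell_{ij}$ to $\gamma^{\pred}\cdot f(A)$. This is at least the weight of the jobs of $A$ assigned to $i$. So $\gamma^{\pred}$ covers $f$, and (C3) holds for both $L=\opt_0^\nm$ and $L=\opt_0$. Adding $\sum_jw_jr_j$ to the bound of Corollary~\ref{cor:framework} proves the next theorem.

\begin{theorem}\label{thm:release}
For every $\rho>2$, Time Sharing on Demand with $L=\opt_0^\nm$ satisfies
\[
\alg\le\min\big\{(2+\eps_\rho)\,\opt^\nm+\kappa_\rho\,\eta^0,\ (\rho+1)\,\opt^\nm\big\}
\]
for \abc{R}{r_j,pmtn}{\sum w_jC_j} with a predicted plan. With $L=\opt_0$, the same bound holds with $\opt$ in place of $\opt^\nm$ and $\gamma^{\pred}\cdot p-\opt_0(p)$ in place of $\eta^0$. Without release dates, $2+\eps_\rho$ and $\rho+1$ improve to $1+\eps_\rho$ and $\rho$.
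\end{theorem}

One may prefer to call a plan perfect if it takes the assignment of an optimal non-migratory schedule \emph{with} release dates and uses the WSPT order on each machine. Such a plan has $\gamma^{\pred}\cdot p\le\opt^\nm$, and the third bound of Lemma~\ref{lem:framework} gives the ratio $2+1/(\rho-1)$.

The certificates in Theorems~\ref{thm:single} and~\ref{thm:identical} are evaluated by sorting. Those in Theorems~\ref{thm:unrelated} and~\ref{thm:release} are NP-hard to evaluate, and we make no claim about running time.

\section{Optimal predictions under release dates}\label{sec:release}

With release dates, a prediction could be so good that its priority schedule is optimal. We show that the best ratio for such predictions is $1+\Theta(1/\rho)$. Hence the term $2+\eps_\rho$ in Theorems~\ref{thm:identical} and~\ref{thm:release} cannot become $1+O(\eps_\rho)$ for them.

The upper bound is a small change to the algorithm of~\cite{LM22}: we do not hide released jobs from PF. It improves the factor $\rho/(\rho-3)$ that follows from~\cite{LM22,JLZ26}.

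\begin{proposition}\label{prop:fixed}
For every $\rho>3$, there is a $\rho$-robust algorithm for \abc{R}{r_j,pmtn}{\sum w_jC_j} with $\alg\le\frac{\rho-1}{\rho-3}\,\pri(\pred)=\frac{\rho-1}{\rho-3}\big(\pri(\sigma)+\eta^R\big)$.
\end{proposition}

\begin{proof}
Let $\lambda=2/(\rho-1)$. Give a share $\lambda$ to PF on $A(t)$. With the remaining share, simulate the priority schedule at speed $1-\lambda$, leaving unused any capacity meant for a completed job. The simulation is possible online, because it is never ahead of the real schedule on any job. It gives $\alg\le\pri(\pred)/(1-\lambda)$. The work done by PF is a vector $e\le p$. Superadditivity and Lemma~\ref{lem:pf} give $\lambda\,\flow/2\le\opt_0(e)\le\opt$. Thus $\alg\le(1+2/\lambda)\,\opt=\rho\,\opt$.
\end{proof}

For the lower bound, robustness forces a small delay at the start. Later arrivals pass this delay on to a very heavy job. Randomized algorithms are measured by their expected cost against an oblivious adversary.

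\begin{theorem}\label{thm:lower}
For every randomized $\rho$-robust algorithm for \abc{1}{r_j,pmtn}{\sum w_jC_j} with a predicted permutation, there is an instance with four jobs such that $\pri(\pred)=\opt$ and
\[
\mathbb E[\alg]\ge\Big(1+\frac1{170\rho}\Big)\opt .
\]
\end{theorem}

\begin{proof}
Let $W=5\rho\ge5$. Jobs $1$ and $2$ arrive at time $0$ with weights $1$ and $W$. Job $3$ arrives at time $1$ with weight $W$, and job $4$ arrives at time $2$. The predicted order is $4,1,3,2$. Let $x_j(t)$, for $t\le2$, be the processing that job $j$ has received by time $t$ in the \emph{reference run}, in which no job completes.

Consider the instance with only jobs $1$ and $2$, where $p_1=1$ and $p_2=1/W$. Its optimum is at most $2+1/W\le2.2$. If $x_2(1)<1/W$, the algorithm follows the reference run until time $1$ and pays at least $W$. By robustness, this has probability below $1/2$. So the events
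\[
\mathcal E_1=\{x_1(2)<1\}\qquad\text{and}\qquad\mathcal E_2=\{x_1(2)\ge1,\ x_2(1)\ge1/W\}
\]
have total probability at least $1/2$. We construct an instance for each.

\emph{First instance.} Let $p_1=2$, $p_2=p_3=2W$ and $w_4=p_4=W$. The priority schedule costs $Z_1=9W^2+6W+2$. Take any schedule, and let $\Phi$ be the cost of sequencing the jobs in its completion order, ignoring release dates. No job completes earlier than it does in that sequence. Jobs $1,2,3$ have the same ratio $w_j/p_j$. Hence $\Phi$ equals $Z_1-W$, plus $W$ if job $1$ precedes job $4$, plus $W^2$ for each of jobs $2,3$ that does so. There are three cases.
\begin{itemize}
\item If job $2$ or $3$ precedes job $4$, the cost is at least $Z_1-W+W^2\ge Z_1+W$.
\item If job $4$ is first, then $C_4\ge p_4+2$, and the cost is at least $\Phi+2W=Z_1+W$.
\item If only job $1$ precedes job $4$, the cost is at least $\Phi=Z_1$. If moreover job $1$ has at least one unit left at time $2$, then $C_4\ge p_1+p_4+1$, and the cost is at least $Z_1+W$.
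\end{itemize}
So $\opt=Z_1$. No job can complete before time $2$, and hence the algorithm pays at least $Z_1+W$ on $\mathcal E_1$.

\emph{Second instance.} Let $p_1=p_3=p_4=1$, $p_2=W$ and $w_4=W^2$. The priority schedule has $(C_1,C_3,C_4,C_2)=(1,2,3,W+3)$ and costs $Z_2=4W^2+5W+1$. Every schedule has $C_1\ge1$, $C_3\ge2$, $C_4\ge3$ and $C_2\ge W$. There are two cases.
\begin{itemize}
\item If job $3$ or $4$ completes after job $2$, it does so no earlier than $W+1$. The cost is then at least $Z_2-3W+W(W-1)\ge Z_2+W$.
\item Otherwise $C_2\ge W+2$ and $\max\{C_1,C_2\}\ge W+3$. This gives $C_1+WC_2\ge1+W(W+3)$, so the cost is at least $Z_2$. If moreover job $3$ has at least $1/W$ left at time $2$, then $\max\{C_3,C_4\}\ge3+1/W$, which adds at least $W$.
\end{itemize}
So $\opt=Z_2$. Only job $1$ can complete before time $2$, and it cannot complete before time $1$. On $\mathcal E_2$, the algorithm therefore gives at least $1/W$ to job $2$ and completes job $1$ by time $2$. Then job $3$ has at least $1/W$ left at time $2$, and the algorithm pays at least $Z_2+W$.

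Let $1+\delta$ be the larger expected ratio on the two instances. Since $Z_1\le11W^2$ and $Z_2\le6W^2$, we get $W/2\le W(\Pr[\mathcal E_1]+\Pr[\mathcal E_2])\le17\delta W^2$. Thus $\delta\ge1/(170\rho)$.
\end{proof}

\section{Randomization}\label{sec:random}

We return to \abc{1}{pmtn}{\sum w_jC_j} and show that the deterministic bound~\eqref{eq:BP} can be beaten with a predicted order alone. As in~\cite{BP26}, the waiting jobs are kept at a common level, and this level is randomized. There it is derived from the predicted lengths. We tie it to the largest level seen so far instead.

Index the jobs in the predicted order. The \emph{level} $\ell_j(t)$ of job $j$ is the processing it has received, divided by $w_j$. The job completes at level $h_j=p_j/w_j$. Let $M(t)$ be the largest level reached by any job up to time $t$, and call the first unfinished job the \emph{leader}.

\paragraph{Algorithm.}
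Given $\eps\in(0,\frac12]$, put $b=2\eps$ and draw $\theta$ uniformly from $(0,b)$. While the level of the leader is below $M(t)$, run it alone. Otherwise run all unfinished jobs, at rates proportional to $w_j$ for the leader and to $\theta w_j$ for the others. Thus every unfinished job other than the leader has level $\theta M(t)$, and the leader has at least this level.

\begin{theorem}\label{thm:random}
This algorithm is $(1+\eps)$-consistent and has robustness at most
\[
\sqrt{c/2}\;\eps^{-1/2}+2\sqrt c\,(2\eps)^{-1/4}+3,
\]
where $c=1+\sqrt{2/3}$ in general and $c=1.44$ for unit weights. The leading coefficients are below $0.954$ and $0.85$, respectively.
\end{theorem}

Let $M_i=\max_{k\le i}h_k$, $M_0=0$ and $m_i(s)=\max\{s,M_{i-1}\}$. The optimal cost of a subset $B$ of the jobs is
\[
\opt(B)=\sum_{j\in B}w_j^2h_j+\sum_{i<j;\ i,j\in B}w_iw_j\min\{h_i,h_j\}.
\]

\begin{lemma}\label{lem:pairs}
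Fix $\theta$. If $h_1\le\dots\le h_n$, then $\alg\le(1+\theta)\opt$. For every instance,
\[
\alg\le2\,\opt+\sum_{i<j}w_iw_j\int_0^{h_i}\ind[\theta\,m_i(s)\le h_j]\,ds .
\]
\end{lemma}

\begin{proof}
We have $\alg=\sum_jw_j^2h_j+\sum_{i<j}w_iw_j\big(\ell_i(C_j)+\ell_j(C_i)\big)$. Let $i<j$. Before time $C_i$, no job after $i$ is the leader. Hence $\ell_j(C_i)\le\theta M_i$ and $\ell_j(C_i)\le\min\{h_i,h_j\}$. For a sorted instance we have $M_i=h_i$, and the first claim follows from $\ell_i(C_j)\le h_i$.

For the second claim, let $h_j<s<\ell_i(C_j)$, and let $t$ be the time at which job $i$ reaches level $s$. Both jobs are unfinished at time $t$, so $\theta M(t)=\ell_j(t)\le h_j<s$. Thus $i$ is the leader, all earlier jobs are complete, and $M(t)\ge m_i(s)$. It follows that $\theta m_i(s)\le h_j$. Consequently,
\[
\ell_i(C_j)\le\min\{h_i,h_j\}+\int_0^{h_i}\ind[\theta m_i(s)\le h_j]\,ds. \qedhere
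\]
\end{proof}

We will bound the expectation of this sum by an inner product in $L^2(0,\infty)$. Let $g_j=\min\{h_j/b,M_{j-1}\}$, and for $B\subseteq J$ define
\[
U_B(z)=\sum_{j\in B}w_j\ind[g_j>z],\qquad V_B(z)=\sum_{i\in B}w_i\int_0^{h_i}\frac{\ind[m_i(s)>z]}{m_i(s)}\,ds .
\]
Integrating over $z$ gives
\begin{equation}\label{eq:norms}
\|U_B\|^2=\sum_{i,k\in B}w_iw_k\min\{g_i,g_k\},\qquad
\|V_B\|^2=\sum_{i,k\in B}w_iw_k\int_0^{h_i}\!\!\int_0^{h_k}\frac{ds'\,ds}{\max\{m_i(s),m_k(s')\}} .
\end{equation}
Let $T=\{j:h_j\ge\sqrt b\,M_{j-1}\}$ and $N=J\setminus T$. Every job with $h_j>M_{j-1}$ belongs to $T$.

\begin{lemma}\label{lem:norm}
With $c$ as in Theorem~\ref{thm:random}, we have $\|V_T\|^2\le2c\,\opt(T)$.
\end{lemma}

\begin{proof}
For $i=k$, the double integral in~\eqref{eq:norms} is at most $2h_i$, because $m_i(s)\ge s$. For $k<i$, it is at most $h_k\int_0^{h_i}ds/m_i(s)$. If $h_i\le M_{i-1}$, this equals $h_kh_i/M_{i-1}\le\min\{h_i,h_k\}$. Otherwise it equals $h_k\big(1+\ln(M_i/M_{i-1})\big)$, and $h_k=\min\{h_i,h_k\}$. Therefore
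\[
\tfrac12\|V_T\|^2\le\opt(T)+Y,\qquad\text{where}\quad Y=\sum_{i\in T,\,i\ge2}w_iP_i\ln\frac{M_i}{M_{i-1}}\quad\text{and}\quad P_i=\sum_{k\in T,\,k<i}w_kh_k .
\]
Only indices with $h_i=M_i$ contribute to $Y$. We must show that $Y\le(c-1)\opt(T)$.

We use that $\ln^2v\le\frac23(v-1)$ for $v\ge1$. Indeed, the function $e^u-1-\frac32u^2$ vanishes at $u=0$ and tends to infinity. At a local minimum we have $e^u=3u$ and $1<u<1.55$, so its value there is $\frac12-\frac32(u-1)^2>0$.

Let $D=\sum_{i\in T}w_i^2h_i$. By Cauchy--Schwarz, this inequality and telescoping,
\begin{align*}
Y^2&\le D\sum_{i\ge2}\frac{P_i^2}{M_i}\ln^2\frac{M_i}{M_{i-1}}
\le\frac23D\sum_{i\ge2}P_i^2\Big(\frac1{M_{i-1}}-\frac1{M_i}\Big)\\
&\le\frac23D\sum_{k,l\in T}\frac{w_kh_k\,w_lh_l}{\max\{h_k,h_l\}}
=\frac23D\big(2\,\opt(T)-D\big)\le\frac23\,\opt(T)^2 .
\end{align*}

For unit weights, let $q_1\ge q_2\ge\cdots$ be the sizes in $T$. Then $q_1=M_n$ and $\opt(T)=\sum_r rq_r$. Telescoping gives $Y\le\sum_{r\ge2}q_r\ln(q_1/q_r)$. Maximizing over $q$ shows that $q\ln(q_1/q)\le\beta rq+q_1e^{-1-\beta r}$ for every $\beta>0$. For $\beta=0.44$ we have $\sum_{r\ge2}e^{-1-\beta r}<0.43$, and hence $Y\le0.44\,\opt(T)$.
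\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Consistency follows from Lemma~\ref{lem:pairs} and $\mathbb E[\theta]=\eps$. For $i<j$ and $0<s\le h_i$ we have $m_i(s)\le M_{j-1}$, and therefore
\[
\Pr[\theta m_i(s)\le h_j]=\frac{\min\{m_i(s),h_j/b\}}{m_i(s)}=\frac{\min\{m_i(s),g_j\}}{m_i(s)} .
\]
Insert the last expression into Lemma~\ref{lem:pairs} and extend the sum to all pairs $(i,j)$. This gives
\[
\mathbb E[\alg]\le2\,\opt+\langle V_J,U_J\rangle\le2\,\opt+\big(\|V_T\|+\|V_N\|\big)\big(\|U_T\|+\|U_N\|\big).
\]
All jobs satisfy $g_j\le h_j/b$. Jobs in $T$ satisfy $g_j\le h_j/\sqrt b$, and jobs in $N$ satisfy $m_j(s)>h_j/\sqrt b$. By~\eqref{eq:norms},
\[
\|U_N\|^2\le2b^{-1}\opt(N),\qquad\|U_T\|^2\le2b^{-1/2}\opt(T),\qquad\|V_N\|^2\le2b^{1/2}\opt(N).
\]
Together with Lemma~\ref{lem:norm}, these bound the product of norms by
\[
2\sqrt c\,b^{-1/4}\opt(T)+2\big(\sqrt{c/b}+1\big)\sqrt{\opt(T)\,\opt(N)}+2b^{-1/4}\opt(N).
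\]
Since $\opt(T)+\opt(N)\le\opt$, this is at most $\big(\sqrt{c/b}+2\sqrt c\,b^{-1/4}+1\big)\opt$.
\end{proof}

\section{Conclusion}

Lindermayr and Megow asked whether more adaptive algorithms can improve on time sharing. We have shown that they can, quadratically, for weighted jobs and for all three machine models. Release dates rule out such a gain near consistency~$1$.

Several questions remain. Our deterministic bound leaves an additive gap of about $1/3$ to~\eqref{eq:BP}, and we do not know the exact trade-off for weights or several machines. It would be useful to obtain Theorem~\ref{thm:unrelated} in polynomial time. Finally, Theorem~\ref{thm:random} has no error-dependent guarantee, and we do not expect its constants to be optimal.

\begin{thebibliography}{99}
\small
\bibitem{BBEM12} O.~Beaumont, N.~Bonichon, L.~Eyraud-Dubois, L.~Marchal. Minimizing weighted mean completion time for malleable tasks scheduling. IPDPS 2012.
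\bibitem{BCLS25} Z.~Benomar, R.~Cosson, A.~Lindermayr, J.~Schl\"oter. Non-clairvoyant scheduling with progress bars. arXiv:2509.19662, 2025.
\bibitem{BP26} Z.~Benomar, V.~Perchet. Pareto-optimal non-clairvoyant scheduling with predictions. arXiv:2610.32503, 2026.
\bibitem{EEI64} W.~L. Eastman, S.~Even, I.~M. Isaacs. Bounds for the optimal scheduling of $n$ jobs on $m$ processors. Management Science 11, 1964.
\bibitem{EFKT01} R.~El-Yaniv, A.~Fiat, R.~M. Karp, G.~Turpin. Optimal search and one-way trading online algorithms. Algorithmica 30, 2001.
\bibitem{IKM18} S.~Im, J.~Kulkarni, K.~Munagala. Competitive algorithms from competitive equilibria: non-clairvoyant scheduling under polyhedral constraints. J.~ACM 65, 2018.
\bibitem{IKQP21} S.~Im, R.~Kumar, M.~Montazer Qaem, M.~Purohit. Non-clairvoyant scheduling with predictions. SPAA 2021.
\bibitem{JLM25} S.~J\"ager, A.~Lindermayr, N.~Megow. The power of proportional fairness for non-clairvoyant scheduling under polyhedral constraints. SODA 2025. arXiv:2408.14310.
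\bibitem{JLZ26} S.~J\"ager, A.~Lindermayr, B.~Zondervan. Single-machine guarantees on unrelated machines and beyond: proportional fairness for nonclairvoyant polytope scheduling. arXiv:2610.32545, 2026.
\bibitem{JSSW25} S.~J\"ager, G.~Sagnol, D.~Schmidt genannt Waldschmidt, P.~Warode. Competitive kill-and-restart and preemptive strategies for non-clairvoyant scheduling. Math.\ Program.\ 210, 2025.
\bibitem{KC03} J.-H. Kim, K.-Y. Chwa. Non-clairvoyant scheduling for weighted flow time. Inf.\ Process.\ Lett.\ 87, 2003.
\bibitem{KPS18} R.~Kumar, M.~Purohit, Z.~Svitkina. Improving online algorithms via ML predictions. NeurIPS 2018.
\bibitem{LCL26} S.~Li, N.~Christianson, T.~Li. Near-optimal consistency--robustness bounds for non-clairvoyant scheduling. arXiv:2610.29037, 2026.
\bibitem{LM22} A.~Lindermayr, N.~Megow. Permutation predictions for non-clairvoyant scheduling. SPAA 2022. arXiv:2202.10199.
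\bibitem{McN59} R.~McNaughton. Scheduling with deadlines and loss functions. Management Science 6, 1959.
\bibitem{MS04} N.~Megow, A.~S. Schulz. On-line scheduling to minimize average completion time revisited. Oper.\ Res.\ Lett.\ 32, 2004.
\bibitem{MPT94} R.~Motwani, S.~Phillips, E.~Torng. Non-clairvoyant scheduling. Theor.\ Comput.\ Sci.\ 130, 1994.
\bibitem{Shapley62} L.~S. Shapley. Complements and substitutes in the optimal assignment problem. Naval Res.\ Logist.\ Quart.\ 9, 1962.
\bibitem{Smith56} W.~E. Smith. Various optimizers for single-stage production. Naval Res.\ Logist.\ Quart.\ 3, 1956.
\bibitem{WZ20} A.~Wei, F.~Zhang. Optimal robustness-consistency trade-offs for learning-augmented online algorithms. NeurIPS 2020.
\end{thebibliography}

\end{document}
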